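\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\bfi}{\mathbf i}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfb}{\mathbf b}
\newcommand{\bfv}{\mathbf v}
\newcommand{\bfy}{\mathbf y}
\newcommand{\bfz}{\mathbf z}

\begin{document}
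\title{An exact characterization of perfect matchings in dense $k$-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keevash and Mycroft proved that a $k$-complex with a large degree sequence has a perfect matching unless it is close to a space barrier or a divisibility barrier, and Han gave a regularity-free proof. We make this theorem exact. If the degree sequence is within $O(d)$ of $(n,(k-1)n/k,\dots,n/k)$, then a perfect matching exists if and only if there is no barrier of a single combined type, with $O(d+1)$ exceptional vertices. This can be decided in time $2^{O(d)}n^{O(k)}$, which answers a question of Keevash, Knox and Mycroft, and the decision version of a question of Gan, Han and Hu on clique factors. Our main technical result needs no degree condition, only a fractional matching with weights $O(n^{1-k})$. It also shows that every such fractional matching can be rounded to a matching with a constant additive loss.
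\end{abstract}
\maketitle

\section{Introduction}

A graph without a perfect matching always has a simple reason for it, by Tutte's theorem~\cite{Tutte}, and Edmonds' algorithm~\cite{Edmonds} finds that reason efficiently. For $k$-uniform hypergraphs with $k\ge3$ the decision problem is NP-complete~\cite{Karp}, so one can expect a comparable theory only for restricted classes. Dense hypergraphs form the most studied such class.

A \emph{$k$-graph} $H$ is a family of $k$-subsets, called edges, of a vertex set $V$. Throughout, $k\ge2$. A \emph{matching} is a family of disjoint edges, and it is \emph{perfect} if it covers $V$. The \emph{minimum codegree} is the least number of edges containing a $(k-1)$-set. R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} found the minimum codegree that forces a perfect matching in a large $n$-vertex $k$-graph; it is close to $n/2$.

Keevash and Mycroft~\cite{KM} introduced a much wider setting. A \emph{$k$-system} $J$ is a family of sets of size at most $k$ that contains $\emptyset$, and it is a \emph{$k$-complex} if it is closed under taking subsets. Let $J_i$ be the family of its edges of size $i$. Let $\delta_i(J)$ be the least number of edges of $J_{i+1}$ containing an edge of $J_i$, and put $\delta(J)=(\delta_0(J),\dots,\delta_{k-1}(J))$. They proved that if $k\mid n$ and $\delta(J)$ is at least about $(n,(k-1)n/k,\dots,n/k)$, then $J_k$ has a perfect matching unless $J$ is close to a \emph{space barrier} or a \emph{divisibility barrier}. Among the applications is a multipartite Hajnal--Szemer\'edi theorem~\cite{KM2}. Han~\cite{Han21} reproved their result without hypergraph regularity. Later, Lang~\cite{Lang} gave a general framework in which robustly avoiding space, divisibility and covering barriers yields a perfect matching.

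These theorems give sufficient conditions. A complex that is close to a barrier may or may not have a perfect matching, and they do not say which. Exact answers are known for particular classes. Under a codegree condition, the decision problem was solved in polynomial time by Keevash, Knox and Mycroft~\cite{KKM} for $n/k+\gamma n$, by Han~\cite{Han17} for $n/k$, and by Han and Keevash~\cite{HK} for $n/k-c$. Han and Treglown~\cite{HT} and Gan and Han~\cite{GH} treated other minimum degree conditions, strictly above the threshold for perfect fractional matchings. Gan, Han and Hu~\cite{GHH} treated $K_k$-factors in graphs of minimum degree $(1-1/k)n-c$. Keevash, Knox and Mycroft~\cite{KKM} asked whether the decision problem can be handled under the degree sequence condition for complexes.

In this paper we give an exact characterization in that setting, including its multipartite forms. Precise statements are in Section~\ref{sec:thms}. For an $n$-vertex $k$-complex $J$ with $\delta_0(J)=n$ and $\delta_j(J)\ge(k-j)(n/k-d)$ for $j\in[k-1]$, they give the following.
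\begin{itemize}
\item $J_k$ has a perfect matching if and only if it has no barrier of one combined type, and this can be decided in time $2^{O(d)}n^{O(k)}$. The time is polynomial for $d=O(\log n)$.
\item If $k\mid n$ and $J_k$ has no perfect matching, then apart from $O(d+1)$ vertices, $J$ has the exact structure of a space barrier or a divisibility barrier. In the theorem of Keevash and Mycroft, closeness is measured in edges, with an unspecified dependence on $d/n$.
\item If $d\le n/(2k)$, then $J_k$ has a matching of size $n/k-d-O(1)$, which is optimal up to the constant. For $d=0$, the results of~\cite{KM} leave $o(n)$ vertices uncovered, and $O(1)$ only when $J$ is far from the space barriers.
\item For graphs of minimum degree $(1-1/k)n-c$, the existence of a $K_k$-factor can be decided in time $2^{O(c)}n^{O(k)}$. Gan, Han and Hu~\cite{GHH} obtained $2^{O(c^{k^{k+4}})}n^{O(1)}$, and asked for $2^{O(c)}n^{O(1)}$, which they achieved for $k=3$. Their algorithm also finds the factor, while ours only decides.
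\end{itemize}

Our proof has no extremal case analysis. It consists of two steps:
\begin{enumerate}
\item the degree sequence yields a nearly perfect fractional matching with all weights $O(n^{1-k})$, whether or not $J$ is close to a space barrier;
\item the exact characterization holds for every $k$-graph with such a fractional matching.
\end{enumerate}
Step (1) is a randomized form of the greedy argument in~\cite{KM}. For step (2) we use the lattice-based absorbing method of Han~\cite{Han17}, and we sort the vertices by their links as Gan and Han~\cite{GH} do. The new point concerns the edges that neither tool controls. The fractional matching puts little weight on them at each vertex, so they contain matchings much larger than their total weight. This reduces the problem to an integer program with boundedly many variables.

\section{The characterization theorems}\label{sec:thms}

Partitions have ordered parts. If $\cR$ has $q$ parts, the \emph{index vector} $\bfi_\cR(S)\in\Z^q$ lists the sizes of the intersections of $S$ with the parts. A \emph{$k$-vector} is a nonnegative integer vector with sum $k$, and a \emph{lattice} is a subgroup of $\Z^q$. We write $V(M)$ for the union of a family $M$. The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$.

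\subsection{Barriers}

We recall the two constructions from~\cite{KM}. Let $|V|=n$.

\begin{construction}[Space barrier]\label{con:space}
Take $j\in[k-1]$ and $S\subseteq V$ with $|S|>jn/k$. The edges are the sets of size at most $k$ with at most $j$ vertices in $S$.
\end{construction}

\begin{construction}[Divisibility barrier]\label{con:div}
Take a partition $\cR$ of $V$ and a lattice $L$ with $\bfi_\cR(V)\notin L$. The edges are the $k$-sets whose index vector is in $L$.
\end{construction}

An exact theorem must allow for combinations of the two, and for a few additional edges. The next definition does this. The notion of a solution comes from~\cite{KKM}.

\begin{definition}
Let $H$ be a $k$-graph on $V$ and let $C,m\ge1$. A \emph{$(C,m)$-frame} $(\cR,L,\bfy,Z)$ consists of a partition $\cR$ of $V$ into $q\le C$ parts, a lattice $L\subseteq\Z^q$, a vector $\bfy\in\Z^q$ orthogonal to $L$ with $\|\bfy\|_\infty\le C$, and a set $Z$ of at most $Cm$ vertices. Writing $y(S):=\bfy\cdot\bfi_\cR(S)$, we require that
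\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} every edge $e$ disjoint from $Z$ has $\bfi_\cR(e)\in L$ or $y(e)<0$;
\item\label{F2} $y(V)\ge-Cm$.
\end{enumerate}
A \emph{solution} is a matching $M$ in $H$ with $\bfi_\cR(V\setminus V(M))\in L$. A \emph{$(C,m)$-barrier} is a $(C,m)$-frame with no solution.
\end{definition}

A perfect matching is a solution of every frame, so a barrier rules it out. Construction~\ref{con:space} has a barrier with $\cR=(S,V\setminus S)$, $\bfy=(k-j,-j)$, $L=\bfy^\perp\cap\Z^2$ and $Z=\emptyset$. Construction~\ref{con:div} has one with $\bfy=\mathbf0$ and $Z=\emptyset$. To verify a barrier, it is enough to examine small matchings.

\begin{proposition}\label{prop:small}
If a $(C,m)$-frame has a solution, then it has one with at most $2kC^2m$ edges.
\end{proposition}

\begin{proof}
Deleting from a solution all edges with index vector in $L$ leaves a solution $M$. As $\bfy$ is orthogonal to $L$, we have $y(V(M))=y(V)\ge-Cm$. At most $Cm$ edges of $M$ meet $Z$, and they have $y(e)\le kC$. By~\ref{F1} the others have $y(e)\le-1$, so there are at most $Cm+kC^2m$ of them. Hence $|M|\le(2C+kC^2)m\le2kC^2m$.
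\end{proof}

\subsection{Statements of the theorems}

We use the general setting of~\cite{KM,Han21}. Take a nonempty finite list of maps $f:[k]\to[r]$, and replace each by its $k!$ compositions with the permutations of $[k]$. The resulting multiset $F$ is an \emph{allocation}. Let $I(F)$ be the set of vectors $(|f^{-1}(1)|,\dots,|f^{-1}(r)|)$ with $f\in F$, and let $\lambda_\bfi$ be the number of maps in the original list that have vector $\bfi$. We call $F$ \emph{$(k,r)$-uniform} if, for a uniformly random $f\in F$, each $f(i)$ is uniform on $[r]$. We call $F$ \emph{connected} if there is a connected graph on $[r]$ such that, for each of its edges $ll'$ and all $i\ne i'$, some $f\in F$ has $f(i)=l$ and $f(i')=l'$.

In this subsection and in Section~\ref{sec:deduce}, $F$ is a $(k,r)$-uniform allocation and $\cP$ partitions $V$ into parts $V_1,\dots,V_r$ of size $n$. A sequence $(v_1,\dots,v_j)$ \emph{follows} $f$ if $v_i\in V_{f(i)}$ for all $i\in[j]$. A $k$-system $J$ is \emph{$\cP F$-partite} if each edge can be ordered to follow some $f\in F$. Let $\delta^F_j(J)$ be the largest $m$ such that, for each $f\in F$, each ordered $j$-edge following $f$ is extended to an edge by at least $m$ vertices of $V_{f(j+1)}$. Put $\delta^F(J)=(\delta_0^F(J),\dots,\delta_{k-1}^F(J))$. The case $r=1$ is the setting of the introduction. The injections $[k]\to[r]$ give the usual $r$-partite setting.

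For a matching $M$ and $\bfi\in I(F)$, let $n_\bfi(M)$ be the number of its edges with $\cP$-index vector $\bfi$, divided by $\lambda_\bfi$. The \emph{discrepancy} of $M$ is $\max_{\bfi,\bfi'}|n_\bfi(M)-n_{\bfi'}(M)|$. If each part of a partition $\cP'$ lies in a part of $\cP$, a \emph{transferral} is the difference of the unit vectors of two distinct parts of $\cP'$ that lie in the same $V_l$.

The main technical theorem of Keevash and Mycroft (\cite[Theorem 7.11]{KM}, \cite[Theorem 3.1]{Han21}) concerns a connected $F$ and a $\cP F$-partite $k$-complex $J$ with
\begin{equation}\label{eq:KM}
\delta^F(J)\ge\Big(n,\big(\tfrac{k-1}k-\gamma\big)n,\dots,\big(\tfrac1k-\gamma\big)n\Big).
\end{equation}
Besides divisibility of the number of vertices, it has two hypotheses.
\begin{itemize}
\item[(S)] For all $p\in[k-1]$ and all $S_l\subseteq V_l$ of size $\lfloor pn/k\rfloor$, the set $\bigcup_lS_l$ contains more than $\beta n^{p+1}$ edges of $J_{p+1}$.
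\item[(D)] Let $\cP'$ refine $\cP$ into parts of size at least $\delta^F_{k-1}(J)-\mu n$. Then the vectors that are the $\cP'$-index vector of at least $\mu|V|^k$ edges of $J_k$ generate a complete lattice. All we need to know about completeness is that such a lattice contains every transferral.
\end{itemize}
For $1/n\ll\alpha\ll\gamma\ll\beta,\mu\ll1/|F|,1/r,1/k$, it gives a perfect matching $M$ with $n_\bfi(M)\ge(1-\alpha)n_{\bfi'}(M)$ for all $\bfi,\bfi'\in I(F)$.

Our degree condition, for a real $d\ge0$, is
\begin{equation}\label{eq:deg}
\delta^F(J)\ge\Big(n,(k-1)\big(\tfrac nk-d\big),(k-2)\big(\tfrac nk-d\big),\dots,\tfrac nk-d\Big).
\end{equation}
It follows from~\eqref{eq:KM} with $d=\gamma n$. Our main theorem does not assume (S), (D), connectedness or closure under subsets.

\begin{theorem}\label{thm:main}
For all $k$ and $r$ there is $C$ such that every $\cP F$-partite $k$-system $J$ satisfying~\eqref{eq:deg} has the following properties.
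\begin{enumerate}[label=$(\roman*)$]
\item $J_k$ has a perfect matching if and only if it has no $(C,d+1)$-barrier. In that case it has one of discrepancy at most $C(d+1)$.
\item Whether $J_k$ has a perfect matching can be decided deterministically in time $2^{C(d+1)}|V|^{O(k)}$.
\item If $d\le n/(2k)$, then $J_k$ has a matching of size at least $r(n/k-d)-C$ and discrepancy at most $C$.
\end{enumerate}
\end{theorem}

For $r=1$, part $(iii)$ is sharp up to $C$. Indeed, if $n/k-d$ is a positive integer and $d>0$, then Construction~\ref{con:space} with $|V\setminus S|=(k-j)(n/k-d)$ satisfies~\eqref{eq:deg} and has no matching with more than $n/k-d$ edges.

For complexes we also get a sharp form of the original alternatives. We assume that $(n,\dots,n)$ lies in the lattice generated by $I(F)$. This is necessary for a perfect matching, and in the two standard settings above it just says that $k\mid rn$.

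\begin{theorem}\label{thm:stab}
For every connected $(k,r)$-uniform allocation $F$ there is $C$ such that the following holds. Suppose that $d+1\le n/C$ and that $(n,\dots,n)$ is in the lattice generated by $I(F)$. Every $\cP F$-partite $k$-complex $J$ satisfying~\eqref{eq:deg} has at least one of the following.
\begin{enumerate}[label=$(\roman*)$]
\item {\bf Matching:} a perfect matching in $J_k$.
\item {\bf Space barrier:} $p\in[k-1]$ and sets $S_l\subseteq V_l$ of size at least $pn/k-C(d+1)$ such that $\bigcup_lS_l$ contains no edge of $J_{p+1}$.
\item {\bf Divisibility barrier:} a set $Y$ of at most $C(d+1)$ vertices, and a partition $\cP'$ of $V\setminus Y$ that refines $\cP$ into more than $r$ parts, each of size at least $\delta_{k-1}^F(J)-C(d+1)$, such that the index vectors of all edges of $J_k-Y$ generate a lattice with no transferral.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:balanced}
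Suppose $1/n\ll1/C\ll\gamma\ll\beta,1/|F|,1/r,1/k$ and $F$ is connected. Let $J$ be a $\cP F$-partite $k$-system satisfying~\eqref{eq:KM} and {\rm(S)}. If $J_k$ has a perfect matching, then it has one of discrepancy at most $C$.
\end{theorem}

These two results contain the theorem of Keevash and Mycroft. To see this, take $d=\gamma n$ in Theorem~\ref{thm:stab}. In case $(ii)$, resizing the sets $S_l$ to $\lfloor pn/k\rfloor$ creates at most $r^kC(d+1)n^p$ edges, so (S) fails if $\beta n\ge r^kC(d+1)$. In case $(iii)$, add each vertex of $Y\cap V_l$ to a part inside $V_l$. At most $|Y||V|^{k-1}$ edges meet $Y$, so (D) fails if $\mu n>C(d+1)$. Thus (S) and (D) give a perfect matching already for $\beta,\mu=O(\gamma+1/n)$. Under the original hierarchy, Theorem~\ref{thm:balanced} then improves $\alpha$ to $O_\gamma(1/n)$. Discrepancy zero cannot be guaranteed, by~\cite[Construction 2.11]{KM}.

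\begin{corollary}
Fix $k$. Given an $n$-vertex graph $G$ with $\delta(G)\ge(1-1/k)n-c$, where $c\ge0$, one can decide whether $G$ has a $K_k$-factor in time $2^{O(c+1)}n^{O(k)}$.
\end{corollary}

\begin{proof}
A $j$-clique has at least $(k-j)n/k-jc$ common neighbours. So the cliques of order at most $k$ satisfy~\eqref{eq:deg} with $r=1$ and $d=(k-1)c$, and Theorem~\ref{thm:main}$(ii)$ applies.
\end{proof}

\section{The main technical result}\label{sec:tech}

In this section and the next, $H$ is a $k$-graph on a set $V$ of $n$ vertices. A \emph{fractional matching} is a function $w:H\to[0,1]$ such that the \emph{load} $w(v):=\sum_{e\ni v}w(e)$ of each vertex is at most $1$. Its \emph{size} is $|w|:=\sum_ew(e)$ and its \emph{deficiency} is $n-k|w|=\sum_v(1-w(v))$. It is \emph{perfect} if the deficiency is $0$. We call $w$ \emph{$K$-smooth} if $w(e)\le Kn^{1-k}$ for every edge $e$.

Given a partition $\cP$ of $V$, the \emph{profile} $\pi(w)$ assigns to each $k$-vector the total weight of the edges with that $\cP$-index vector. The profile of a matching, or of any family of $k$-sets, is defined in the same way with unit weights.

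\begin{theorem}\label{thm:tech}
For all integers $k\ge2$ and $K\ge1$ there is $C$ such that the following holds. Let $H$ be an $n$-vertex $k$-graph with a $K$-smooth fractional matching $w$ of deficiency at most $d$, and let $\cP$ partition $V$ into at most $K$ parts.
\begin{enumerate}[label=$(\alph*)$]
\item $H$ has a matching $M$ with $\|\pi(M)-\pi(w)\|_1\le C$. In particular, $|M|\ge|w|-C$.
\item Either $H$ has a $(C,d+1)$-barrier, or it has a perfect matching $M$ with $\|\pi(M)-\pi(w)\|_1\le C(d+1)$.
\item There is a deterministic algorithm that, given $H$, decides in time $2^{C(d+1)}n^{O(k)}$ whether $H$ has a perfect matching, and outputs a $(C,d+1)$-barrier if it does not.
\end{enumerate}
\end{theorem}

Part $(a)$ should be compared with the theorems of Frankl and R\"odl, Pippenger, and Kahn (see~\cite{FR,Kahn}), which apply to sparser hypergraphs but lose $o(n)$ edges.

We deduce Theorem~\ref{thm:tech} from two lemmas. The first is proved in Section~\ref{sec:abs}.

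\begin{lemma}[Absorbing Lemma]\label{lem:abs}
For all $k,K$ and every function $h:\mathbb N\to(0,1)$ there is $\gamma_0>0$ such that the following holds. Let $H,w,d,\cP$ be as in Theorem~\ref{thm:tech}, with $d+1\le\gamma_0n$. Then there are an integer $t\le1/\gamma_0$, a real $\e\in[\gamma_0,h(t)]$, a set $X\subseteq V$, a partition $\cQ$ of $V\setminus X$ into $t$ parts, each inside a part of $\cP$, and a set $I\subseteq\Z^t$ of $k$-vectors, with the properties below. Here a $k$-set is called \emph{ordinary} if it avoids $X$ and its $\cQ$-index vector is in $I$, and $w_\bfv$ is the total weight of the ordinary edges with index vector $\bfv$.
\begin{enumerate}[label={\rm(A\arabic*)}]
\item\label{A1} $|X|\le\e n$, and the edges that are not ordinary have total weight at most $\e n$.
\item\label{A2} Let $\cN$ be a family of disjoint ordinary sets, of which $x_\bfv$ have index vector $\bfv$. If $\sum_{\bfv\in I}|x_\bfv-w_\bfv|\le\e n$, then $H$ has a matching with the same vertex set and the same profile as $\cN$.
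\end{enumerate}
Moreover, $X$, $\cQ$ and $I$ can be computed from $H$, $\cP$ and $w$ in polynomial time.
\end{lemma}

The second lemma produces the lattice and the vector of the frame. It is in the spirit of the proximity theorems of integer programming~\cite{CGST}.

\begin{lemma}\label{lem:cone}
For all $k$ and $q$ there is an integer $B\ge1$ such that the following holds. Let $\cT_+\subseteq\cT$ be sets of $k$-vectors of dimension at most $q$. Then there are a lattice $L\supseteq\cT_+$ and an integer vector $\bfy$ orthogonal to $L$, with $\|\bfy\|_\infty\le B$, such that
\begin{enumerate}[label=$(\roman*)$]
\item every $\tau\in\cT$ satisfies $\tau\in L$ or $\bfy\cdot\tau<0$;
\item every $\bfz\in L$ equals $\sum_{\tau\in\cT}z_\tau\tau$ for some integers $z_\tau$ with $\sum_\tau|z_\tau|\le B\|\bfz\|_1$ and $z_\tau\ge0$ for all $\tau\notin\cT_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
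There are finitely many pairs $(\cT_+,\cT)$, so it suffices to find $B$ for one pair. Let $\mathcal C$ be the convex cone generated by $\cT\cup(-\cT_+)$. Put $\cT_0:=\{\tau\in\cT:-\tau\in\mathcal C\}$, which contains $\cT_+$, and let $L$ be the lattice generated by $\cT_0$. For each $\tau\in\cT\setminus\cT_0$, Farkas' lemma gives an integer vector whose inner product is nonpositive with all of $\mathcal C$ and positive with $-\tau$. Let $\bfy$ be the sum of these vectors. Then $\bfy\cdot\tau=0$ on $\cT_0$ and $\bfy\cdot\tau<0$ on $\cT\setminus\cT_0$.

Let $\Sigma$ be the set of nonnegative integer combinations of $\cT\cup(-\cT_+)$. If $\tau\in\cT_0$, then $-N\tau\in\Sigma$ for some integer $N\ge1$, so $-\tau=(N-1)\tau-N\tau\in\Sigma$. Hence $L\subseteq\Sigma$. Fix a basis of $L$, and fix such combinations for the basis vectors and their negatives. The coordinates of $\bfz\in L$ in this basis are $O(\|\bfz\|_1)$, which gives $(ii)$.
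\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
We may assume that $d$ is an integer. For each $t\in\mathbb N$, put $q:=K(t+1)2^{t^{k-1}}$ and $T:=q^k$, take $B$ from Lemma~\ref{lem:cone}, and define
\[
C_1:=2kTB,\quad C_2:=2k^2C_1^2,\quad C_3:=2BC_2,\quad \Lambda:=4kTC_3,\quad \theta:=\frac1{4k^2KTt^{k-1}},\quad h(t):=\frac\theta{10k}.
\]
Let $\gamma_0$ be given by Lemma~\ref{lem:abs} for this $h$. Choose $\gamma>0$ with $\gamma\Lambda^{2T+1}\le\gamma_0$ for every $t\le1/\gamma_0$. All these constants are bounded in terms of $k$ and $K$, and we take $C$ large compared with them.

Suppose first that $d+1>\gamma n$. Then $(\{V\},\{0\},0,V)$ is a $(C,d+1)$-frame whose solutions are the perfect matchings. So $(b)$ holds, and so does $(a)$ with $C(d+1)$ in place of $C$. Now assume $d+1\le\gamma n$, and apply Lemma~\ref{lem:abs} to get $t,\e,X,\cQ,I$.

\medskip\noindent\emph{Types.}
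Call a $(k-1)$-vector $\bfa\in\Z^t$ \emph{popular at $v$} if there are at least $\theta n^{k-1}$ sets $A\subseteq V\setminus X$ with $\bfi_\cQ(A)=\bfa$ and $A\cup\{v\}\in H$. Put two vertices in the same part of $\cR$ if they lie in the same part of $\cP$, lie in the same part of $\cQ\cup\{X\}$, and have the same popular vectors. Then $\cR$ has at most $q$ parts. The \emph{type} of a $k$-set $S$ is $\bfi_\cR(S)$, and there are at most $T$ types.

A $k$-set $S$ that is not ordinary is \emph{flexible} if it has a vertex $v$, called a \emph{centre}, such that $S\setminus\{v\}$ avoids $X$ and $\bfi_\cQ(S\setminus\{v\})$ is popular at $v$. Otherwise it is \emph{rigid}. Whether a set is ordinary, flexible or rigid depends only on its type.

For each type $\tau$, let $w_\tau$ be the total weight of the edges of type $\tau$. Let $M_\tau$ be a maximal matching among these edges, and put $\nu_\tau:=|M_\tau|$. Every edge of type $\tau$ meets $V(M_\tau)$, so $w_\tau\le k\nu_\tau$. For rigid types much more is true. If $e\ni v$ is a rigid edge, then $e\setminus\{v\}$ meets $X$ or has an index vector that is not popular at $v$. By smoothness, the rigid edges at $v$ have total weight at most $K\e+Kt^{k-1}\theta\le1/(2k^2T)$. Summing over $v\in V(M_\tau)$ gives
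\begin{equation}\label{eq:rigid}
kTw_\tau\le\nu_\tau/2\qquad\text{for every rigid type }\tau.
\end{equation}

\medskip\noindent\emph{The frame.}
There are at most $2T$ numbers $w_\tau,\nu_\tau$. Hence for some $m=\Lambda^i(d+1)$ with $0\le i\le2T$, none of them lies in $(m,\Lambda m]$. Note that $\Lambda m\le\gamma_0n\le\e n$. Put
\[
\cT:=\{\tau:\nu_\tau>\Lambda m\},\qquad\cT_+:=\{\tau:w_\tau>\Lambda m\},\qquad Z:=\bigcup_{\tau\notin\cT}V(M_\tau).
\]
If $\tau\in\cT_+$, then $\nu_\tau\ge w_\tau/k>m$, so $\cT_+\subseteq\cT$. Also $|Z|\le kTm$, and every edge disjoint from $Z$ has its type in $\cT$. Take $L$ and $\bfy$ from Lemma~\ref{lem:cone}. Then~\ref{F1} holds.

Put $x_\tau^0:=\lfloor w_\tau\rfloor$ for $\tau\in\cT_+$ and $x^0_\tau:=0$ otherwise, so that $0\le w_\tau-x_\tau^0\le m$. Let
\[
\bfb:=\bfi_\cR(V)-\sum_\tau x_\tau^0\tau.
\]
Since all loads are at most $1$, the vector $\bfb$ is nonnegative, and $\|\bfb\|_1\le d+kTm\le2kTm$. As $\cT_+\subseteq L$, we get $y(V)=\bfy\cdot\bfb\ge-C_1m$. So $(\cR,L,\bfy,Z)$ is a $(C_1,m)$-frame, and hence a $(C,d+1)$-frame.

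\begin{claim}\label{cl:main}
If $W\subseteq V$ satisfies $|W|\le C_2m$ and $\bfi_\cR(V\setminus W)\in L$, then $H-W$ has a perfect matching $M$ with $\|\pi(M)-\pi(w)\|_1\le\Lambda m$.
\end{claim}

\begin{proof}
The vector $\bfz:=\bfb-\bfi_\cR(W)$ lies in $L$, and $\|\bfz\|_1\le2C_2m$. Take the integers $z_\tau$ from Lemma~\ref{lem:cone}$(ii)$, with $z_\tau:=0$ for $\tau\notin\cT$, and put $x_\tau:=x_\tau^0+z_\tau$. We have $\sum_\tau|z_\tau|\le C_3m$, and $x_\tau^0\ge\Lambda m$ for $\tau\in\cT_+$. So every $x_\tau$ is nonnegative, and
\begin{equation}\label{eq:x}
\sum_\tau x_\tau\tau=\bfi_\cR(V\setminus W),\qquad\sum_\tau|x_\tau-w_\tau|\le(T+C_3)m\le\Lambda m\le\e n.
\end{equation}
By~\ref{A1}, the $x_\tau$ for the types that are not ordinary sum to at most $2\e n$.

We deal first with the rigid types. If $\tau$ is rigid and $x_\tau>0$, then $\tau\in\cT$, and~\eqref{eq:rigid} gives
\[
|W|+kTx_\tau\le C_2m+kTC_3m+kTw_\tau\le\Lambda m/2+\nu_\tau/2\le\nu_\tau.
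\]
Go through these types in order of increasing $x_\tau$, and for each select $x_\tau$ edges of $M_\tau$ that avoid $W$ and all earlier edges. This is possible because at most $|W|+k(T-1)x_\tau$ vertices have to be avoided.

By~\eqref{eq:x}, the remaining vertices of $V\setminus W$ can be partitioned into $k$-sets, not necessarily edges, with $x_\tau$ sets of each ordinary or flexible type $\tau$. Fix a centre in each flexible set. For each flexible set $S$ in turn, with centre $v$, select an edge $A\cup\{v\}$ with $A\subseteq V\setminus X$ and $\bfi_\cQ(A)=\bfi_\cQ(S\setminus\{v\})$, such that $A$ avoids $W$, all centres and all edges selected so far. At most $3k\e n$ vertices have to be avoided. They meet at most $3k\e n^{k-1}<\theta n^{k-1}$ sets $A$, so such an edge exists. It has the same $\cP$-index vector as $S$.

Let $U$ be the set of vertices of $V\setminus W$ that are still uncovered. Every vertex of $X\setminus W$ is a centre or lies in a selected rigid edge, so $U$ avoids $X$. Furthermore, $U$ has the same $\cQ$-index vector as the union of the ordinary sets of the partition. We can therefore partition $U$ into sets with the same $\cQ$-index vectors as those ordinary sets. By~\eqref{eq:x} and~\ref{A2}, $H[U]$ has a perfect matching with the same profile as they have. Together with the selected edges, this is a perfect matching $M$ of $H-W$. It has the profile of a family with $x_\tau$ sets of each type $\tau$, so $\|\pi(M)-\pi(w)\|_1\le\Lambda m$ by~\eqref{eq:x}.
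\end{proof}

\noindent\emph{Part $(b)$.}
If our frame is not a barrier, then by Proposition~\ref{prop:small} it has a solution $M_0$ with $|V(M_0)|\le C_2m$. Claim~\ref{cl:main} with $W=V(M_0)$ extends $M_0$ to a perfect matching, whose profile is within $(\Lambda+C_2)m\le C(d+1)$ of $\pi(w)$.

\medskip\noindent\emph{Part $(a)$.}
Since $\mathbf0\le\bfb\le\bfi_\cR(V)$, there is a set $W$ with $\bfi_\cR(W)=\bfb$, and Claim~\ref{cl:main} applies to it. So $(a)$ holds with $C(d+1)$ in place of $C$. In particular, $(a)$ holds for $d=0$ and all $K$.

For general $d$, add a set $V^+$ of $kn$ new vertices as a new part of $\cP$, and add all $k$-sets with at most one vertex in $V$ as edges. Give weight $(1-w(v))/\binom{kn}{k-1}$ to each new edge containing $v\in V$. Now the vertices of $V$ have load $1$, and those of $V^+$ have a common load less than $1$. A uniform weight on the $k$-subsets of $V^+$ raises this load to $1$. All new weights are at most $1/\binom{kn-1}{k-1}\le n^{1-k}$, so we have a $K(k+1)^{k-1}$-smooth perfect fractional matching. Apply the case $d=0$ to it, and keep the edges inside $V$.

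\medskip\noindent\emph{Part $(c)$.}
Find a $K$-smooth fractional matching $w$ of maximum size by linear programming. Replace $d$ by its deficiency, rounded up, and take $\cP=\{V\}$. If $d+1>\gamma n$, use dynamic programming over the subsets of $V$, in time $2^nn^{O(k)}$. Otherwise, construct the frame above in time $n^{O(k)}$. The constants and the outputs of Lemma~\ref{lem:cone} come from a finite list that depends only on $k$ and $K$. As we saw in $(b)$, $H$ has a perfect matching if and only if the frame has a solution on at most $b:=C_2m\le n$ vertices.

We search for such a solution by colour coding~\cite{AYZ}, which was used for this purpose in~\cite{GHH}. In time $2^{O(b)}n^{O(1)}$ one can list maps $V\to[b]$ such that every $b$-set is coloured injectively by one of them. For each map, consider the matchings $M$ whose vertices have distinct colours, and the pairs formed by the colour set of $V(M)$ and $\bfi_\cR(V(M))$. There are at most $2^b(b+1)^q$ such pairs, and they can all be found by adding one edge at a time. It remains to test whether $\bfi_\cR(V)-\bfi_\cR(V(M))\in L$ for one of them. If not, the frame is a barrier. The total time is $2^{O(b)}n^{O(k)}$.
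\end{proof}

\section{Proof of the Absorbing Lemma}\label{sec:abs}

\subsection{Tools}

We use the following case ($\delta=1/2$) of a theorem of Ehard, Glock and Joos. For a weight function $\omega$ and a set $E$ of edges, write $\omega(E)=\sum_{e\in E}\omega(e)$.

\begin{theorem}[{\cite[Theorem 1.2]{EGJ}}]\label{thm:EGJ}
Let $\ell\ge2$, put $\eta:=1/(100\ell^2)$, and let $\Delta$ be sufficiently large. Let $\mathcal H$ be an $\ell$-graph with at most $\exp(\Delta^{\eta^2})$ edges, in which each vertex is in at most $\Delta$ edges and each pair is in at most $\Delta^{1/2}$ edges. Let $\mathcal W$ be a set of at most $\exp(\Delta^{\eta^2})$ nonnegative weight functions on $\mathcal H$, each with $\omega(\mathcal H)\ge\Delta^{3/2}\max_e\omega(e)$. Then $\mathcal H$ has a matching $\cM$ with $\omega(\cM)=(1\pm\Delta^{-\eta})\omega(\mathcal H)/\Delta$ for all $\omega\in\mathcal W$.
\end{theorem}

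The next lemma plays the role of the partition lemmas in~\cite{Han17,HT}. Its proof uses the similarity distance of Lov\'asz and Szegedy~\cite{LS}.

\begin{lemma}\label{lem:walk}
For every $\delta\in(0,1)$ there is an integer $t(\delta)$ such that the following holds. If a graph has at most $n$ vertices and minimum degree at least $\delta n$, then in polynomial time one can partition its vertices into at most $t(\delta)$ parts so that any two vertices of a part, possibly equal, are joined by at least $\delta^4n^3/2$ walks of length four.
\end{lemma}

\begin{proof}
Let $\mathsf A$ be the adjacency matrix and $\mathbf1_v$ the unit vector of $v$. Put $g_v:=n^{-1/2}\mathsf A\mathbf1_v$ and $f_v:=(\mathsf A/n)g_v$. Then $\|g_v\|_2\le1$ and $\|f_v\|_2\ge n^{-1/2}\|f_v\|_1\ge\delta^2$. The number of walks of length four from $u$ to $v$ is $n^3\langle f_u,f_v\rangle$.

Let $\sigma:=\delta^2/6$. The squares of the eigenvalues of $\mathsf A/n$ sum to at most $1$. So the eigenvectors whose eigenvalues have absolute value at least $\sigma$ span a space of dimension at most $\sigma^{-2}$, and each $f_v$ is within $\sigma$ of the unit ball of this space. Greedily choose a maximal set of vertices whose vectors $f_v$ are pairwise more than $3\sigma$ apart. By comparing volumes, it has at most $(1+2/\sigma)^{\sigma^{-2}}$ members. Assign each vertex to a member whose vector is within $3\sigma$ of its own. If $u$ and $v$ are assigned to the same member, then
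\[
2\langle f_u,f_v\rangle=\|f_u\|_2^2+\|f_v\|_2^2-\|f_u-f_v\|_2^2\ge2\delta^4-36\sigma^2=\delta^4.\qedhere
\]
\end{proof}

\subsection{The partition}

Let $H,w,d,\cP$ be as in Theorem~\ref{thm:tech}. Call an edge \emph{heavy} if its weight is at least $n^{1-k}/4$, and let $N(v)$ be the family of $(k-1)$-sets $A$ for which $A\cup\{v\}$ is a heavy edge. Let $V^*$ be the set of vertices of load at least $1/2$, so that $|V\setminus V^*|\le2d$. The other edges contribute at most $1/4$ to a load, so $|N(v)|\ge n^{k-1}/(4K)$ for $v\in V^*$.

Put $c:=(8K)^{-2}$ and $a:=8K^2$. Define a graph $G$ on $V^*$ by joining distinct $u,v$ if they lie in the same part of $\cP$ and $|N(u)\cap N(v)|\ge cn^{k-1}$. This is a form of the reachability of Lo and Markstr\"om~\cite{LM}. If $8K$ vertices in one part of $\cP$ were pairwise nonadjacent, then the union of their families $N(v)$ would have at least $(2-\binom{8K}2c)n^{k-1}>n^{k-1}$ members, which is impossible. Thus $G$ has no independent set of size $a$.

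\begin{lemma}\label{lem:part}
Let $g:(0,1)\to(0,1)$ satisfy $g(\mu)\le\mu$. There are $\gamma_1>0$ and a finite set $\mathcal E\subseteq(0,1)$, depending only on $k,K,g$, such that the following holds if $d+1\le\gamma_1n$. In polynomial time one can find $\mu\in\mathcal E$, a set $X\supseteq V\setminus V^*$, a partition $\cQ$ of $V\setminus X$ into at most $1/\mu$ parts, and a set $I$ of $k$-vectors, such that~\ref{A1} holds with $\e=g(\mu)$ and
\begin{enumerate}[label={\rm(P\arabic*)}]
\item\label{P1} $w_\bfv\ge\mu n$ for every $\bfv\in I$;
\item\label{P2} any two vertices in a part of $\cQ$ are joined by at least $\mu n^3$ walks of length four in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta_0:=1/2$. For $j=0,\dots,a-1$ in turn, let $t_j:=t(\delta_j/2)$ and define
\[
\mu_{j,0}:=\min\Big\{\frac1{t_j},\frac{\delta_j^4}{32}\Big\},\qquad
\mu_{j,i+1}:=\frac{g(\mu_{j,i})}{2t_j^k}\quad(0\le i\le t_j^k),\qquad
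\delta_{j+1}:=\frac{\mu_{j,t_j^k+1}}{4a}.
\]
Let $\mathcal E$ be the set of all $\mu_{j,i}$, and put $\gamma_1:=\delta_a$.

Let $X_j$ be the set of vertices of degree less than $\delta_jn$ in $G$. We claim that $|X_j|\le2a\delta_{j+1}n$ for some $j<a$. If not, choose $v_{a-1},\dots,v_0$ in this order, with $v_j\in X_j$ distinct from and nonadjacent to the vertices already chosen. These exclude at most $a(\delta_{j+1}n+1)\le2a\delta_{j+1}n$ candidates for $v_j$. We obtain an independent set of size $a$, a contradiction.

Fix such a $j$ and put $X:=X_j\cup(V\setminus V^*)$. Then $|X|\le4a\delta_{j+1}n=\mu_{j,t_j^k+1}n$, and $G-X_j$ has minimum degree at least $\delta_jn/2$. Let $\cQ$ be its partition from Lemma~\ref{lem:walk}.

For each of the at most $t_j^k$ possible $k$-vectors, consider the total weight of the edges of $H-X$ with that $\cQ$-index vector. For some $0\le i\le t_j^k$, none of these totals lies in $[\mu_{j,i+1}n,\mu_{j,i}n)$. Put $\mu:=\mu_{j,i}$, and let $I$ consist of the vectors with total at least $\mu n$. Then~\ref{P1} and~\ref{P2} hold, and $\cQ$ has at most $t_j\le1/\mu$ parts. The edges that are not ordinary have total weight at most $|X|+t_j^k\mu_{j,i+1}n\le g(\mu)n$, which gives~\ref{A1}.
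\end{proof}

\subsection{Absorption}

We find the absorbers inside an almost perfect matching, instead of setting them aside first. This matters because, near a space barrier, deleting a small set can destroy every almost perfect matching.

\begin{proof}[Proof of Lemma~\ref{lem:abs}]
Put $s:=4k$ and $\beta(\mu):=\mu^{k+1}c^s/(2Ks(4k)^s)$. For each $\mu\in(0,1)$, choose a positive rational $g(\mu)$ that is at most $\beta(\mu)/(20ks)$ and at most $h(t)$ for all $t\le1/\mu$. Take $\gamma_1$ and $\mathcal E$ from Lemma~\ref{lem:part}, and choose $\gamma_0\le\gamma_1$ sufficiently small in terms of $k$, $K$ and the numbers $g(\mu)$, $\mu\in\mathcal E$. Then $n\ge1/\gamma_0$ is large, and the asymptotic notation below refers to $n\to\infty$ with these constants fixed.

Let $\mu,X,\cQ,I$ be given by Lemma~\ref{lem:part}, and put $\e:=g(\mu)$ and $\beta:=\beta(\mu)$. Note that $d\le\e n$. By~\ref{P2}, each part of $\cQ$ lies in a component of $G$, and hence in a part of $\cP$. It remains to prove~\ref{A2}.

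By a \emph{tuple} we mean a sequence $\mathbf e=(e_1,\dots,e_s)$ of disjoint edges of $H$. We give it the weight
\[
\hat w(\mathbf e):=\frac{w(e_1)\cdots w(e_s)}{s|w|^{s-1}}=O(n^{1-sk}).
\]
The tuples covering a given vertex have total weight at most $1$. Those covering a given pair of vertices have total weight at most $K/n+s/|w|=O(1/n)$. For $\bfv\in I$, let $\omega_\bfv(\mathbf e)$ be the number of ordinary edges in $\mathbf e$ with index vector $\bfv$. Under the same formula, the sequences of $s$ edges that are not pairwise disjoint have total weight $O(1)$. Hence
\begin{equation}\label{eq:test1}
\sum_{\mathbf e}\hat w(\mathbf e)\,\omega_\bfv(\mathbf e)=w_\bfv-O(1).
\end{equation}

Let $S=\{u_1,\dots,u_k\}$ be an ordinary set. A tuple $\mathbf e$ disjoint from $S$ \emph{absorbs} $S$ if $H$ has a matching with the same vertex set and profile as $\{S,e_1,\dots,e_s\}$. Let $\omega_S$ be the indicator function of these tuples. We claim that
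\begin{equation}\label{eq:test2}
\sum_{\mathbf e}\hat w(\mathbf e)\,\omega_S(\mathbf e)\ge\beta n.
\end{equation}
By~\ref{P1} and smoothness, there are at least $\mu n^k/K$ ordinary edges $e=\{v_1,\dots,v_k\}$ with the same index vector as $S$. Label each so that $u_i$ and $v_i$ are in the same part of $\cQ$. For each $i\in[k]$, choose a walk $u_i=z_{i,0},z_{i,1},\dots,z_{i,4}=v_i$ in $G$, and sets $A_{i,j}\in N(z_{i,j-1})\cap N(z_{i,j})$ for $j\in[4]$. By~\ref{P2}, there are at least $\mu^{k+1}c^sn^{sk}/K$ choices altogether. Each choice is described by the $sk$ vertices in the sets $A_{i,j}\cup\{z_{i,j}\}$, $j\in[4]$. For all but $O(n^{sk-1})$ choices, these vertices are distinct and lie outside $S$. The $s$ heavy edges $A_{i,j}\cup\{z_{i,j}\}$ then form a tuple that absorbs $S$: the required matching consists of $e$ and the edges $A_{i,j}\cup\{z_{i,j-1}\}$. The profile is preserved because adjacent vertices of $G$ lie in the same part of $\cP$. Each tuple arises from at most $k^s$ choices and has weight at least $4^{-s}n^{1-sk}/s$. This proves~\eqref{eq:test2}.

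Select each tuple $\mathbf e$ independently with probability $n\hat w(\mathbf e)$. The expected number of pairs of selected tuples with the same vertex set is $O(n^{4-sk})=o(1)$. So with high probability we may regard the selected tuples as the edges of an $sk$-graph $\mathcal H$. By Chernoff bounds, with high probability $\mathcal H$ has degrees at most $\Delta:=n+n^{2/3}$ and pair degrees at most $\sqrt n$, and each of the polynomially many functions $\omega=\omega_\bfv,\omega_S$ satisfies
\[
\omega(\mathcal H)=(1\pm o(1))\,n\sum_{\mathbf e}\hat w(\mathbf e)\,\omega(\mathbf e)=\Omega(n^2).
\]
Fix such an outcome. By Theorem~\ref{thm:EGJ}, \eqref{eq:test1} and~\eqref{eq:test2}, there is a family $\cM$ of vertex-disjoint tuples such that $\sum_\bfv|\omega_\bfv(\cM)-w_\bfv|\le\e n$ and every ordinary set is absorbed by at least $\beta n/2$ members of $\cM$.

Now let $\cN$ be as in~\ref{A2}, and put $U:=V(\cN)$. By~\ref{A1}, we have $\sum_\bfv w_\bfv\ge n/k-2\e n$. Thus $\cN$ has at least $n/k-3\e n$ members, and the tuples of $\cM$ contain at least $n/k-3\e n$ ordinary edges. In particular, $|V\setminus U|\le3k\e n$, and at most $3\e n$ edges in these tuples are not ordinary.

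Discard from $\cM$ every tuple that meets $V\setminus U$ or contains an edge that is not ordinary. Since $\sum_\bfv|\omega_\bfv(\cM)-x_\bfv|\le2\e n$, we can discard at most $2\e n$ further tuples so that the remaining family $\cM'$ satisfies $\omega_\bfv(\cM')\le x_\bfv$ for all $\bfv\in I$. In total we have discarded at most $6k\e n$ tuples.

The vertices of $U$ not covered by $\cM'$ have index vector $\sum_\bfv(x_\bfv-\omega_\bfv(\cM'))\bfv$. Partition them into ordinary sets, with $x_\bfv-\omega_\bfv(\cM')$ sets of each index vector $\bfv$. There are at most $3\e n+6ks\e n\le7ks\e n$ of these sets, and each is absorbed by at least $\beta n/2-6k\e n>7ks\e n$ members of $\cM'$. So we can absorb them using distinct tuples. The result is a matching with vertex set $U$ and the same profile as $\cN$.
\end{proof}

\section{Proofs of the characterization theorems}\label{sec:deduce}

We return to the setting of Section~\ref{sec:thms}, where $|V|=rn$. A fractional matching $w$ in $J_k$ is \emph{$F$-balanced} if $\pi(w)(\bfi)/\lambda_\bfi$ is the same for all $\bfi\in I(F)$. In that case every matching $M$ has discrepancy at most $\|\pi(M)-\pi(w)\|_1$.

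\subsection{Smooth fractional matchings}

Keevash and Mycroft~\cite{KM} find fractional matchings by building one edge greedily against a dual solution. We build a random edge, with $m$ options at each step.

\begin{lemma}\label{lem:smooth}
Let $m\ge1$ be an integer, and let $J$ be a $\cP F$-partite $k$-system with $\delta_j^F(J)\ge(k-j)m$ for $0\le j<k$. Then $J_k$ has an $F$-balanced fractional matching of size $rm$ with all weights at most $r\,k!\,m^{1-k}$.
\end{lemma}

\begin{proof}
A \emph{rule} assigns, to each $f\in F$ and each ordered edge $(v_1,\dots,v_j)$ that follows $f$ with $0\le j<k$, a set of $m$ vertices of $V_{f(j+1)}$ that extend this edge. A rule defines a random edge of $J_k$: choose $f\in F$ uniformly, and then choose $v_1,\dots,v_k$ in turn, each uniformly from the assigned set. Give each edge $rm$ times its probability as weight. This weighting is $F$-balanced, has size $rm$, and has all weights at most $rm\cdot k!\,m^{-k}$. The same holds for convex combinations of such weightings, so it suffices to find a convex combination with all loads at most $1$.

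If there is none, then a separating hyperplane gives prices $\rho(v)\ge0$ such that the weighting $w$ of every rule satisfies $\sum_v\rho(v)w(v)>\sum_v\rho(v)$. Consider the rule that always assigns the $m$ cheapest extending vertices. List $V_l$ in order of decreasing price, and let $P_{l,j}$ be the total price of the vertices in positions $(k-j-1)m+1,\dots,(k-j)m$. In any subset of $V_l$ of size at least $(k-j)m$, the $m$ cheapest vertices have total price at most $P_{l,j}$. Since $f(j+1)$ is uniform on $[r]$, we get $\mathbb E\,\rho(v_{j+1})\le\sum_lP_{l,j}/(rm)$. Therefore
\[
\sum_v\rho(v)w(v)=rm\sum_{j=0}^{k-1}\mathbb E\,\rho(v_{j+1})\le\sum_{l,j}P_{l,j}\le\sum_v\rho(v),
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $K:=r\,k!\,(4kr)^{k-1}$. If $n\ge4k$ and $d\le n/(2k)$, apply Lemma~\ref{lem:smooth} with $m:=\lfloor n/k-d\rfloor\ge n/(4k)$. This gives an $F$-balanced $K$-smooth fractional matching $w$ of size $rm$ and deficiency at most $kr(d+1)$. Otherwise take $w=0$, whose deficiency is $rn\le4kr(d+1)$. Now $(i)$, $(ii)$ and $(iii)$ follow from parts $(b)$, $(c)$ and $(a)$ of Theorem~\ref{thm:tech}, respectively. For $n<4k$, part $(iii)$ is trivial.
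\end{proof}

\subsection{The structure of barriers in complexes}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Put $D:=d+1$. Implicit constants depend only on $F$, and $n/D\ge C$ is large compared with them. Suppose that $J_k$ has no perfect matching. By Theorem~\ref{thm:main}, it has an $(O(1),D)$-barrier $(\cR,L,\bfy,Z)$. We call $y(v):=y(\{v\})$ the \emph{value} of $v$. By~\ref{F1}, $y(e)\le0$ for every $e\in J_k$ that avoids $Z$.

List each $V_l$ in order of decreasing value. Let $V_{l,i}$, for $i\in[k]$, be the block in positions $\lfloor(i-1)n/k\rfloor+1,\dots,\lfloor in/k\rfloor$. Put $\ell:=|Z|+\lceil kd\rceil+1=O(D)$, and let $y_{l,i}$ be the value of the $\ell$-th vertex of $V_{l,i}$. By~\eqref{eq:deg}, an ordered $(i-1)$-edge following $f$ is extended by all but at most $(i-1)n/k+kd$ vertices of $V_{f(i)}$. Hence
\begin{equation}\label{eq:greedy}
\text{it is extended by a vertex of $V_{f(i)}\setminus Z$ of value at least $y_{f(i),i}$.}
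\end{equation}
Starting from $\emptyset$, we deduce that the integer $\sigma_f:=\sum_iy_{f(i),i}$ is at most $0$ for every $f\in F$.

Let $N$ be the number of vertices $v$ with $y(v)<y_{l,i}$, where $V_{l,i}$ is the block of $v$. Fewer than $\ell$ vertices of each block have $y(v)>y_{l,i}$. By~\ref{F2} and the uniformity of $F$,
\[
-O(D)\le y(V)\le\frac nk\sum_{l,i}y_{l,i}-N+O(D)=\frac{rn}{k|F|}\sum_{f\in F}\sigma_f-N+O(D).
\]
It follows that $\sigma_f=0$ for all $f\in F$, and that $N=O(D)$. Let $Y$ consist of $Z$ and, for all $l$ and $i$, the vertices of $V_{l,i}$ whose value is not $y_{l,i}$. Then $|Y|=O(D)$.

Suppose that $f(i)=l$ and $f(i')=l'$. Exchanging $i$ and $i'$ gives another member of $F$, so $y_{l,i}+y_{l',i'}=y_{l,i'}+y_{l',i}$. As $F$ is connected, we can write $y_{l,i}=a_l+b_i$ with $b_1\ge\dots\ge b_k$.

Suppose first that $b_1=\dots=b_p>b_{p+1}$ for some $p\in[k-1]$, and put $S_l:=(V_{l,1}\cup\dots\cup V_{l,p})\setminus Y$. An edge of $J_{p+1}$ inside $\bigcup_lS_l$ could be ordered to follow some $f\in F$. By~\eqref{eq:greedy}, it would extend to an edge $e\in J_k$ avoiding $Z$ with $y(e)\ge\sigma_f+b_1-b_{p+1}>0$. This is impossible, so $(ii)$ holds.

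Now suppose that $b_1=\dots=b_k$. Then every edge $e$ of $J_k-Y$ has $y(e)=\sigma_f=0$ for some $f$, so $\bfi_\cR(e)\in L$ by~\ref{F1}. Call $u,v\in V_l\setminus Y$ equivalent if $\bfi_\cR(\{u\})-\bfi_\cR(\{v\})\in L$, and let $\cP'$ be the partition of $V\setminus Y$ into equivalence classes. Extend index vectors linearly to formal integer combinations of vertices. The definition of $\cP'$ gives the following.
\begin{itemize}
\item[$(*)$] If a combination of vertices of $V\setminus Y$ has $\cP'$-index vector $\mathbf0$, then its $\cR$-index vector is in $L$.
\end{itemize}
Also, all entries in~\eqref{eq:deg} are at least $n/(2k)$. So for any $f\in F$ and $v\in V_{f(1)}$, we can greedily build an edge of $J_k$ that follows $f$, starts at $v$, and otherwise avoids any given set of $O(D)$ vertices.

In particular, each $v\in V_l\setminus Y$ lies in an edge $e$ of $J_k-Y$. As $J$ is a complex, $e\setminus\{v\}\in J$, so $e\setminus\{v\}$ is extended by at least $\delta^F_{k-1}(J)$ vertices of $V_l$. Those outside $Y$ are all equivalent to $v$. Hence each part of $\cP'$ has size at least $\delta_{k-1}^F(J)-|Y|$.

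If an integer combination of edges of $J_k-Y$ had $\cP'$-index vector $\bfi_{\cP'}(\{u\})-\bfi_{\cP'}(\{v\})$ with $u,v\in V_l\setminus Y$, then $u$ and $v$ would be equivalent by~$(*)$. So these edges generate no transferral, and $(iii)$ holds unless $\cP'$ has exactly $r$ parts.

Suppose that it has $r$ parts, which are then the sets $V_l\setminus Y$. Greedily find a matching $M$ that covers $Y$, and put $U:=V\setminus V(M)$. By assumption, $\bfi_\cP(U)$ lies in the lattice generated by $I(F)$. Every vector of $I(F)$ is the index vector of an edge of $J_k-Y$. So $U$ has the same $\cP'$-index vector as an integer combination of such edges, and $(*)$ gives $\bfi_\cR(U)\in L$. Thus $M$ is a solution, which contradicts the choice of a barrier.
\end{proof}

\subsection{Bounded discrepancy}

For Theorem~\ref{thm:balanced} we use the following result.

\begin{lemma}[{\cite[Lemma 7.2]{KM}, as stated in~\cite[Lemma 5.1]{Han21}}]\label{lem:KM}
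Suppose $1/n\ll\gamma\ll\beta,1/|F|,1/r,1/k$ and $F$ is connected. If a $\cP F$-partite $k$-system $J$ satisfies~\eqref{eq:KM} and {\rm(S)}, then $J_k$ has an $F$-balanced perfect fractional matching.
\end{lemma}

We apply it repeatedly, as in~\cite{HKP,Han21}, but we control the weight on sets of every size and not only on pairs.

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
Put $N:=\lfloor(\gamma n)^{k-1}\rfloor$. We construct $F$-balanced perfect fractional matchings $g_1,\dots,g_N$ one by one. Let $g$ be the sum of those found so far. Call a set $S$ with $1\le|S|\le k$ \emph{full} if $\sum_{e\supseteq S}g(e)>(\gamma n)^{k-|S|}$. No single vertex is full. By double counting, for $1\le j<k$, a $j$-set that is not full lies in at most $k\gamma n$ full $(j+1)$-sets. Similarly, for $2\le j\le k$, the number of full $j$-sets is at most
\[
\binom kj\frac{rn(\gamma n)^{k-1}}{(\gamma n)^{k-j}}\le2^kr\gamma n^j.
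\]
Thus deleting the full sets from $J$ leaves a $k$-system that satisfies~\eqref{eq:KM} with $(k+1)\gamma$ and (S) with $\beta/2$. Lemma~\ref{lem:KM}, applied to this system, gives the next $g_i$.

An edge of $J_k$ receives no more weight once its total exceeds $1$, so its final total is at most $2$. Hence $w:=\frac1N\sum_ig_i$ is an $F$-balanced perfect fractional matching that is $K$-smooth for $K:=\lceil4(r/\gamma)^{k-1}\rceil$. Since $J_k$ has a perfect matching, it has no barrier. Theorem~\ref{thm:tech}$(b)$ with $d=0$ completes the proof.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:tech} also applies where no degree sequence is available. For instance, constant weights give the following.

\begin{corollary}
For all $k$ and $K$ there is $C$ such that every regular $n$-vertex $k$-graph of degree at least $n^{k-1}/K$ has a matching that covers all but at most $C$ vertices. Whether it has a perfect matching can be decided in polynomial time.
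\end{corollary}

A bounded leftover was recently obtained by Letzter, Methuku and Sudakov~\cite{LMS} for a related problem, that of packing a fixed bipartite graph in a dense regular graph.

For $k\ge3$, the dependence on $d$ in Theorem~\ref{thm:main}$(ii)$ is probably optimal, by a reduction of Szyma\'nska~\cite{Szy}. Let $H_0$ be any $k$-graph on $kd$ vertices, and add vertices to reach $n=2kd$. Fix a set $S$ of $n/k-d$ new vertices, and add as edges all $k$-sets that meet $S$ and all sets of size less than $k$. The resulting complex satisfies~\eqref{eq:deg}, and it has a perfect matching if and only if $H_0$ does. So a running time of $2^{o(d)}n^{O(1)}$ would contradict the Exponential Time Hypothesis~\cite{IPZ}.

We close with two limitations. First, our algorithm outputs a barrier when there is no perfect matching, but does not construct a perfect matching when there is one. The only step that we have not made algorithmic is the choice of the family $\cM$ in the proof of~\ref{A2}. Second, the iteration in Lemma~\ref{lem:part} makes our constants very large. It would be interesting to find the right order of $C$ in Theorem~\ref{thm:main}$(iii)$ as a function of $k$.

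\end{document}
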